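\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\osc}{osc}

\title[Composition operators on Besov spaces]{Composition operators on higher order Besov spaces in one dimension: a short proof by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33; Secondary 46E35, 41A10}
\keywords{Composition operators, Besov spaces, pointwise multipliers, local polynomial approximation}

\begin{document}

\begin{abstract}
Ikeda, Ishikawa and Taniguchi determined the maps $\varphi$ of bounded multiplicity for which $f\mapsto f\circ\varphi$ is bounded on $B^s_{p,q}(\R)$, where $1<p<\infty$, $0<q\le\infty$ and $s>1+1/p$. We give a short direct proof of their theorem, based on the fact that products and compositions of polynomials are polynomials. It needs no interpolation, no induction on $s$, no composition theorem of lower order and no characterization of pointwise multipliers. The same argument covers $p=\infty$ and the range $0<p\le1$, which they left open. One further lemma removes the assumption on the multiplicity.
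\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Given $\varphi:\R\to\R$, we ask when the composition operator
\[
C_\varphi f:=f\circ\varphi
\]
is bounded on the inhomogeneous Besov space $B^s_{p,q}=B^s_{p,q}(\R)$.\footnote{All Besov spaces in this paper have smoothness greater than $1/p$. As in \cite{IIT}, we regard their elements as continuous functions.} For $0<s<1$, this question was studied by Bourdaud and Sickel \cite{BS} and by Bourdaud \cite{Bou}. For $s>1+1/p$, it was studied by Ikeda, Ishikawa and Taniguchi \cite{IIT}. The aim of this paper is a simpler proof of the main theorem of \cite{IIT}.

We first fix the terms that enter the statements. Put
\[
U(\varphi):=\sup_{a\in\R}\big|\varphi^{-1}([a,a+1])\big|.
\]
The map $\varphi$ has bounded multiplicity if
\begin{equation}\tag{F}\label{F}
N:=\sup_{y\in\R}\#\varphi^{-1}(y)<\infty .
\end{equation}
A function $v$ belongs to the multiplier space $M(X)$ if $g\mapsto vg$ is bounded on $X$. When we write $\varphi'\in M(X)$, it is understood that $\varphi$ is locally absolutely continuous.

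The starting point of \cite{IIT} is the following lower order result. We recall it only for comparison.

\begin{thm}[Bourdaud \cite{Bou}]\label{thm:low}
Let $1<p<\infty$, $1\le q\le\infty$ and $1/p<s<1$. A Lipschitz map $\varphi$ with \eqref{F} and $U(\varphi)<\infty$ induces a bounded operator $C_\varphi$ on $B^s_{p,q}$.
\end{thm}

We shall prove the next two theorems. For $1<p<\infty$, the first one is the main result of \cite{IIT}, Theorem 1.4 there. The second one is \cite[Theorem 1.5]{IIT}.

\begin{thm}\label{thm:main1}
Let $0<p<\infty$, $0<q\le\infty$ and $s>1+1/p$, and let $\varphi$ satisfy \eqref{F}. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $C_\varphi$ is bounded on $B^s_{p,q}$.
\item $U(\varphi)<\infty$ and $\varphi'\in M(B^{s-1}_{p,q})$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main2}
For $0<q\le\infty$ and $s>1$, the boundedness of $C_\varphi$ on $B^s_{\infty,q}$ is equivalent to $\varphi'\in M(B^{s-1}_{\infty,q})$.
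\end{thm}

Let us compare the two proofs. In \cite{IIT}, the implication (ii)$\Rightarrow$(i) is obtained from Theorem \ref{thm:low} by the chain rule, interpolation and induction on $s$. The converse uses the description of $M(B^{s-1}_{p,q})$ by Nguyen and Sickel \cite{NS}, a separate Lipschitz estimate, and two combinatorial lemmas that split a family of intervals into disjoint subfamilies.

We use none of these. Instead, we measure smoothness by the error of local approximation by polynomials. If $P$ approximates $\varphi$ and $Q$ approximates $f$, then $Q\circ P$ approximates $f\circ\varphi$. Its degree is larger, but the Besov space does not depend on the degree. This gives a pointwise bound with two terms (Lemma \ref{lem:poly}). One term is controlled by the multiplier condition and the other by Fubini's theorem. The converse follows from the corresponding bound for products. The proofs are in Subsections \ref{sub:3.1} and \ref{sub:3.2}.

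The method also gives the following improvement, which we prove separately in Section \ref{sec:4}.

\begin{thm}\label{thm:main3}
Theorem \ref{thm:main1} remains true without the assumption \eqref{F}.
\end{thm}

\begin{rem}
The implication {\rm(ii)$\Rightarrow$(i)} for $0<p\le1$ is stated as open in \cite[Remark 1.6]{IIT}. We do not treat the range $1\le s\le1+1/p$, nor the spaces $H^s_p$, which are also discussed there.
\end{rem}

\begin{rem}
Several ingredients come from earlier work.
\begin{enumerate}[\rm (a)]
\item The description of Besov spaces by local polynomial approximation is classical; see \cite[Section 3.5]{T92} and the references in \cite{HW}. Doubling the order is a standard device for estimating products.
\item Testing $C_\varphi$ on sums of translates of a locally linear function is an idea of \cite{IIT}, and $\ell^p$-combinations of bumps are used to test multipliers in \cite{NS}. The necessity of $U(\varphi)<\infty$ and the $L^p$ bound for $f\circ\varphi$ are proved as in \cite{BS,Bou}.
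\item The closest earlier work on Theorem \ref{thm:main3} concerns the nonlinear operator $g\mapsto f\circ g$. For $1<p<\infty$ and $s>1+1/p$, Bourdaud, Moussai and Sickel \cite{BMS} showed that it preserves the real-valued functions in $B^s_{p,q}$ exactly when $f(0)=0$ and $f$ belongs locally to $B^s_{p,q}$. The idea that regularity of the derivative of the inner function can replace a bound on its multiplicity comes from that line of work; see also \cite{BLS}. The bisection in Lemma \ref{lem:cut} goes back to Birman and Solomjak \cite{BiS}.
\end{enumerate}
\end{rem}

\section{Preliminaries}\label{sec:2}

Throughout, $0<p,q\le\infty$ and $s>1+1/p$, and $m$ is a fixed integer with $m>s$. We abbreviate $B^\sigma:=B^\sigma_{p,q}$ and $\|\cdot\|_p:=\|\cdot\|_{L^p}$. The constants implicit in $\lesssim$ and $\sim$ may depend on the fixed parameters and on $\varphi$. For a compact interval $I$, we write $\|u\|_I:=\sup_I|u|$. For a function $u$ and a sequence of functions $(a_j)_{j\ge0}$, we put
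\[
\|u\|_{\ell^p(L^\infty)}:=\big\|(\|u\|_{[k,k+1]})_{k\in\Z}\big\|_{\ell^p},
\qquad
\|a_j\|_{\ell^\sigma_q(L^p)}:=\big\|(2^{j\sigma}\|a_j\|_p)_{j\ge0}\big\|_{\ell^q}.
\]
For $\delta>0$, $0<r\le\infty$ and a numerical sequence $b$, we have
\begin{equation}\label{eq:conv}
\Big\|\Big(\big\|(2^{-\delta|i-j|}b_i)_i\big\|_{\ell^r}\Big)_j\Big\|_{\ell^q}\lesssim\|b\|_{\ell^q}.
\end{equation}
Indeed, the inner quasi-norm is at most a constant times $\sup_i2^{-\delta|i-j|/2}|b_i|$, and this supremum is at most the corresponding $\ell^q$ quasi-norm in $i$.

\subsection{Besov spaces}\label{sub:2.1}

Let $u=\sum_{i\ge0}u_i$ be the Littlewood--Paley decomposition, where $u_i$ has spectrum in $[-2^{i+1},2^{i+1}]$. By definition, $\|u\|_{B^\sigma}=\|u_i\|_{\ell^\sigma_q(L^p)}$. We use the following textbook facts \cite{T83}. Translations are isometries of $B^\sigma$, dilations are isomorphisms, and $\|u'\|_{B^{\sigma-1}}\lesssim\|u\|_{B^\sigma}$. If $\sigma>1/p$, then $\sum u_i$ converges uniformly for $u\in B^\sigma$, and $B^\sigma$ embeds into the bounded continuous functions. In that case, for bounded continuous $u$ and any integer $l>\sigma$,
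\begin{equation}\label{eq:diff}
\|u\|_{B^\sigma}\sim\|u\|_p+\Big(\int_{|h|\le1}|h|^{-\sigma q}\|\Delta_h^lu\|_p^q\,\frac{dh}{|h|}\Big)^{1/q}
\end{equation}
(with a supremum if $q=\infty$), where $\Delta^l_h$ is the difference of order $l$.

For continuous $u$ and $j\ge0$, define
\begin{gather*}
E_n(u,I):=\min_{\deg P\le n}\|u-P\|_I,\qquad I_j(x):=[x-2^{-j},x+2^{-j}],\\
\osc^n_ju(x):=E_n(u,I_j(x)).
\end{gather*}
The quantity $E_n(u,I)$ is a seminorm in $u$. It increases with $I$ and depends continuously on the endpoints of $I$.

\begin{prop}\label{prop:osc}
Let $\sigma>1/p$ and let $n>\sigma$ be an integer. For bounded continuous $u$,
\[
\|u\|_{B^\sigma}\sim\|u\|_p+\|\osc^n_ju\|_{\ell^\sigma_q(L^p)}
\quad\text{and}\quad
\|u\|_{\ell^p(L^\infty)}\lesssim\|u\|_{B^\sigma}.
\]
\end{prop}

This is well known; see \cite[Theorem 3.5.1]{T92} and \cite[Theorem 1.2]{HW}. We recall the argument, which is short.

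\begin{proof}
If $(n+1)|h|\le2^{-j}$, then $|\Delta_h^{n+1}u|\le2^{n+1}\osc^n_ju$. For every $h$, we have $\|\Delta_h^{n+1}u\|_p\lesssim\|u\|_p$. Hence \eqref{eq:diff} gives the upper bound for $\|u\|_{B^\sigma}$.

Conversely, the Plancherel--P\'olya inequality \cite[Sections 1.3 and 1.4]{T83} states that $\|v^{(\nu)}\|_{\ell^p(L^\infty)}\le C_{\nu,p}\|v\|_p$ for $\nu\ge0$ if $v$ has spectrum in $[-2,2]$. Applied to $v=u_i(2^{-i}\cdot)$, it yields
\begin{equation}\label{eq:PP}
\big\|\,\|u_i^{(\nu)}\|_{I_j(\cdot)}\big\|_p\lesssim(1+2^{i-j})^{1/p}\,2^{i\nu}\|u_i\|_p .
\end{equation}
Approximate $u_i$ on $I_j(x)$ by its Taylor polynomial of degree $n$ if $i\le j$, and by zero if $i>j$. Then \eqref{eq:PP}, with $\nu=n+1$ and $\nu=0$ respectively, gives
\[
2^{j\sigma}\|\osc^n_ju_i\|_p\lesssim2^{-\delta|i-j|}\,2^{i\sigma}\|u_i\|_p,\qquad\delta:=\min\{1,\sigma-1/p\}.
\]
Summing in $i$ and using \eqref{eq:conv} with $r=\min\{1,p\}$, we get $\|\osc^n_ju\|_{\ell^\sigma_q(L^p)}\lesssim\|u\|_{B^\sigma}$. Finally, summing \eqref{eq:PP} in $i$ for $j=\nu=0$, we get
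\[
\|u\|_p\le\|u\|_{\ell^p(L^\infty)}\le\big\|\,\|u\|_{I_0(\cdot)}\big\|_p\lesssim\|u\|_{B^\sigma}.\qedhere
\]
\end{proof}

\subsection{Products and compositions}\label{sub:2.2}

The whole proof rests on the next lemma.

\begin{lem}\label{lem:poly}
Let $u$, $v$ and $\varphi$ be continuous on a compact interval $I$, with $\varphi$ real-valued, and let $f\in C^1(\R)$. Let $K$ be the compact interval with the same center as $\varphi(I)$ and twice its length. Then
\begin{align}
E_{2m}(uv,I)&\le\|u\|_I\,E_m(v,I)+2\|v\|_I\,E_m(u,I),\label{eq:prod}\\
E_{m^2}(f\circ\varphi,I)&\le\|f'\|_K\,E_m(\varphi,I)+E_m(f,K).\label{eq:comp}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:prod}, let $P$ and $Q$ be best approximations of $u$ and $v$ on $I$ of degree at most $m$. Then $\|Q\|_I\le2\|v\|_I$ and $uv-PQ=u(v-Q)+(u-P)Q$.

For \eqref{eq:comp}, let $P$ be a real best approximation of $\varphi$ on $I$, and let $Q$ be a best approximation of $f$ on $K$, both of degree at most $m$. Comparison with a constant shows that $\|\varphi-P\|_I\le|\varphi(I)|/2$, so $P(I)\subset K$. Now $\deg(Q\circ P)\le m^2$ and
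\[
f\circ\varphi-Q\circ P=(f\circ\varphi-f\circ P)+(f-Q)\circ P.\qedhere
\]
\end{proof}

\subsection{Test functions and regularity of $\varphi$}\label{sub:2.3}

Fix $\eta\in C^\infty_0((-3,3))$ with $\eta(y)=y$ for $|y|\le2$, and write $\eta_a:=\eta(\cdot-a)$.

\begin{lem}\label{lem:test}
For each $c\in\ell^p(\Z)$, there are smooth functions $F_0,\dots,F_5$ with $\|F_r\|_{B^s}\lesssim\|c\|_{\ell^p}$ such that, for every $k\in\Z$, one of them satisfies $F_r'=c_k$ on $[k-2,k+2]$.
\end{lem}

\begin{proof}
Put $F_r:=\sum_{k\in r+6\Z}c_k\eta_k$. The terms have disjoint supports, which gives the claim on $F_r'$. By Taylor's formula,
\[
|F_r(x)|+2^{j(m+1)}\osc^m_jF_r(x)\lesssim\max_{|k-x|\le4}|c_k|.
\]
The $L^p$ quasi-norm of the right-hand side is $\lesssim\|c\|_{\ell^p}$, so Proposition \ref{prop:osc} applies.
\end{proof}

\begin{lem}\label{lem:reg}
If $C_\varphi$ is bounded on $B^s$, or if $\varphi'\in M(B^{s-1})$, then $\varphi\in C^1$ and $\varphi'$ is bounded. In the first case, we also have $U(\varphi)<\infty$ when $p<\infty$.
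\end{lem}

\begin{proof}
Let $C_\varphi$ be bounded. Then $f\circ\varphi$ is continuous for every $f\in C_0^\infty$, so $\varphi$ is continuous. Given $x_0$, put $a=\varphi(x_0)$. Near $x_0$, we have $\varphi=a+C_\varphi\eta_a$. Hence $\varphi$ is $C^1$ there, and $|\varphi'(x_0)|\lesssim\|C_\varphi\eta_a\|_{B^s}\lesssim1$. Since $\eta_a'=1$ on $[a,a+1]$, we also have $|\varphi^{-1}([a,a+1])|\le\|C_\varphi(\eta_a')\|_p^p\lesssim1$ for all $a$ when $p<\infty$.

If $\varphi'\in M(B^{s-1})$, then the functions $\eta_a'\varphi'$ form a bounded set in $B^{s-1}$. So they are continuous and bounded uniformly in $a$, and $\eta_a'\varphi'=\varphi'$ near $a$.
\end{proof}

\section{Proofs of main results}\label{sec:3}

Dilations are isomorphisms of $B^s$ and $B^{s-1}$. Thus replacing $\varphi$ by $\varphi(\varepsilon\,\cdot)$, with $\varepsilon>0$, affects none of the conditions in the theorems. By Lemma \ref{lem:reg}, we may therefore assume from now on that
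\[
\varphi\in C^1\quad\text{and}\quad|\varphi'|\le1/4 .
\]

\subsection{Proof of Theorem \ref{thm:main1}}\label{sub:3.1}

The two lemmas below allow $p=\infty$ and do not require \eqref{F}. We start with the necessity.

\begin{lem}\label{lem:nec}
If $C_\varphi$ is bounded on $B^s$, then $\varphi'\in M(B^{s-1})$.
\end{lem}

\begin{proof}
Let $g\in B^{s-1}$. For $k\in\Z$, put
\[
c_k:=\sup\{|g(x)|:|\varphi(x)-k|\le2\},\qquad\sup\emptyset:=0.
\]
Then $c_k\le\sup\{\|g\|_{[l,l+1]}:l\in\Z,\ |\varphi(l)-k|\le3\}$, and each $l$ occurs for at most seven values of $k$. Hence $\|c\|_{\ell^p}\lesssim\|g\|_{\ell^p(L^\infty)}\lesssim\|g\|_{B^{s-1}}$. Let $F_0,\dots,F_5$ be given by Lemma \ref{lem:test}.

Fix $x$ and $j$, and let $k=\lfloor\varphi(x)\rfloor$. The map $\varphi$ sends $I_j(x)$ into $[k-2,k+2]$. So on $I_j(x)$ we have $|g|\le c_k$, and $c_k\varphi'=(F_r\circ\varphi)'$ for some $r$. By \eqref{eq:prod},
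\[
\osc^{2m}_j(g\varphi')(x)\le c_k\osc^m_j\varphi'(x)+\osc^m_jg(x)
\le\sum_{r=0}^5\osc^m_j\big((F_r\circ\varphi)'\big)(x)+\osc^m_jg(x).
\]
Since also $\|g\varphi'\|_p\le\|g\|_p$, Proposition \ref{prop:osc} gives
\[
\|g\varphi'\|_{B^{s-1}}\lesssim\sum_{r=0}^5\|C_\varphi F_r\|_{B^s}+\|g\|_{B^{s-1}}\lesssim\|g\|_{B^{s-1}}.\qedhere
\]
\end{proof}

We turn to the sufficiency. Let $J_j(x):=\varphi(I_j(x))$, and let $K_j(x)$ be the concentric interval of twice the length. Then $|J_j(x)|\le2^{-j-1}$, and
\begin{equation}\label{eq:K}
K_j(x)\subset I_i(y)\quad\text{whenever } y\in J_j(x)\text{ and }|J_j(x)|\le2^{-i-1}.
\end{equation}
In particular, $K_j(x)\subset I_j(\varphi(x))$. We also note that
\begin{equation}\label{eq:count}
\#\{k\in\Z:|\varphi(k)-y|\le3\}\le8\,U(\varphi),\qquad y\in\R,
\end{equation}
because $\varphi([k,k+1])\subset[y-4,y+4]$ for each such $k$.

\begin{lem}\label{lem:suf}
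Let $\varphi'\in M(B^{s-1})$, and assume $U(\varphi)<\infty$ if $p<\infty$. For $f\in B^s$, put $R_j(x):=E_m(f,K_j(x))$. Then
\[
\|f\circ\varphi\|_{B^s}\lesssim\|f\|_{B^s}+\|R_j\|_{\ell^s_q(L^p)}.
\]
\end{lem}

\begin{proof}
In this proof, $U(\varphi)^{1/p}$ stands for $1$ if $p=\infty$. Covering $\R$ by the sets $\varphi^{-1}([l,l+1])$, $l\in\Z$, we get
\[
\|f\circ\varphi\|_p\le U(\varphi)^{1/p}\|f\|_{\ell^p(L^\infty)}\lesssim\|f\|_{B^s}.
\]
Put $c_k:=\|f'\|_{[\varphi(k)-2,\varphi(k)+2]}$. Then $c_k\le\max\{\|f'\|_{[l,l+1]}:l\in\Z,\ |\varphi(k)-l|\le3\}$, so \eqref{eq:count} gives
\[
\|c\|_{\ell^p}\lesssim U(\varphi)^{1/p}\|f'\|_{\ell^p(L^\infty)}\lesssim\|f\|_{B^s}.
\]
Let $F_0,\dots,F_5$ be given by Lemma \ref{lem:test} for this sequence.

Fix $x$ and $j$, and let $k=\lfloor x\rfloor$. Then $\|f'\|_{K_j(x)}\le c_k$, since $K_j(x)\subset I_0(\varphi(x))$. Moreover $I_j(x)\subset[k-2,k+2]$, so $c_k\varphi'=F_r'\varphi'$ on $I_j(x)$ for some $r$. Integrating a best approximation of $\varphi'$ from the point $x$, we see that $\osc^m_j\varphi(x)\le2^{-j}\osc^{m-1}_j\varphi'(x)$. Therefore \eqref{eq:comp} yields
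\[
\osc^{m^2}_j(f\circ\varphi)(x)\le2^{-j}\sum_{r=0}^5\osc^{m-1}_j(F_r'\varphi')(x)+R_j(x).
\]
By Proposition \ref{prop:osc} and the multiplier condition, the $\ell^s_q(L^p)$ quasi-norm of the first term on the right is
\[
\lesssim\sum_{r=0}^5\|F_r'\varphi'\|_{B^{s-1}}\lesssim\sum_{r=0}^5\|F_r\|_{B^s}\lesssim\|f\|_{B^s}.
\]
Applying Proposition \ref{prop:osc} to $f\circ\varphi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Lemmas \ref{lem:reg} and \ref{lem:nec} show that (i) implies (ii). Assume (ii), and let $f\in B^s$. By Lemma \ref{lem:suf}, it remains to estimate $R_j$. For $i\ge j$, put
\[
X_{ij}:=\{x:2^{-i-2}<|J_j(x)|\le2^{-i-1}\}.
\]
Outside $\bigcup_{i\ge j}X_{ij}$, the interval $K_j(x)$ is a point and $R_j(x)=0$. If $x\in X_{ij}$, then \eqref{eq:K} shows that $R_j(x)\le\osc^m_if(y)$ for every $y\in J_j(x)$. Averaging in $y$, we obtain
\[
R_j(x)^p\le2^{i+2}\int_{J_j(x)}\big(\osc^m_if(y)\big)^p\,dy,\qquad x\in X_{ij}.
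\]
Hence, by Fubini's theorem,
\begin{equation}\label{eq:Fubini}
\|R_j\|_p^p\le\sum_{i\ge j}2^{i+2}\mu_{ij}\|\osc^m_if\|_p^p,
\qquad
\mu_{ij}:=\sup_{y\in\R}\big|\{x\in X_{ij}:y\in J_j(x)\}\big|.
\end{equation}
Now $y\in J_j(x)$ means that $x$ is within distance $2^{-j}$ of a point of $\varphi^{-1}(y)$. So \eqref{F} gives $\mu_{ij}\le2^{1-j}N$, and
\begin{equation}\label{eq:final}
\big(2^{js}\|R_j\|_p\big)^p\lesssim\sum_{i\ge j}\big(2^{-\delta(i-j)}\,2^{is}\|\osc^m_if\|_p\big)^p
\end{equation}
with $\delta=s-1/p>0$. By \eqref{eq:conv} and Proposition \ref{prop:osc}, we conclude that $\|R_j\|_{\ell^s_q(L^p)}\lesssim\|f\|_{B^s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}\label{sub:3.2}

Let $p=\infty$. The necessity is Lemma \ref{lem:nec}. Since $K_j(x)\subset I_j(\varphi(x))$, we have $\|R_j\|_\infty\le\|\osc^m_jf\|_\infty$. The sufficiency now follows from Lemma \ref{lem:suf} and Proposition \ref{prop:osc}. \qed

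\section{The case of unbounded multiplicity}\label{sec:4}

This section is not needed for Theorems \ref{thm:main1} and \ref{thm:main2}. Let $p<\infty$, and keep the normalization of Section \ref{sec:3}. The assumption \eqref{F} was used only to bound $\mu_{ij}$. The next lemma replaces it.

\begin{lem}\label{lem:cut}
Let $\varphi'\in M(B^{s-1})$, $0<\lambda\le1$ and $k\in\Z$. Then $[k,k+1]$ can be cut into at most $C\lambda^{-p}$ closed intervals, on each of which either $|\varphi'|\le\lambda$ or $\varphi$ is injective. The constant $C$ is independent of $k$ and $\lambda$.
\end{lem}

\begin{proof}
The function $w:=\eta_k'\varphi'$ equals $\varphi'$ on $[k,k+1]$, and $\|w\|_{B^{s-1}}\lesssim1$. Call a dyadic interval $D\subset[k,k+1]$ bad if $E_m(\varphi',D)>\lambda/4$. If $D$ is bad and $|D|=2^{-j}$, then $\osc^m_jw>\lambda/4$ on $D$. By Proposition \ref{prop:osc}, the number of bad intervals is therefore at most
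\[
\sum_{j\ge0}2^j(4/\lambda)^p\|\osc^m_jw\|_p^p\lesssim\lambda^{-p}\sum_{j\ge0}2^{j(1-(s-1)p)}\lesssim\lambda^{-p}.
\]
Starting from $[k,k+1]$, bisect bad intervals until none is left. This produces $O(\lambda^{-p})$ intervals. On each of them, $|\varphi'-P|\le\lambda/4$ for some real polynomial $P$ of degree at most $m$. If $P$ is not constant, cut the interval further at the solutions of $|P|=\lambda/2$, of which there are at most $2m$. On each resulting piece, either $|P|\le\lambda/2$ throughout, and then $|\varphi'|\le\lambda$, or $|P|\ge\lambda/2$ throughout, and then $\varphi'$ has no zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The proof that (i) implies (ii) did not use \eqref{F}. Assume (ii). Fix $i\ge j$ and $y\in\R$, and put $\lambda:=2^{j-i-3}$. Apply Lemma \ref{lem:cut} for each $k$ with $|\varphi(k)-y|\le3$. By \eqref{eq:count}, we obtain $O(\lambda^{-p})$ pieces in all, and they cover $\varphi^{-1}(y)$. Let $Z$ consist of the endpoints of the pieces, together with the solutions of $\varphi=y$ in those pieces where $\varphi$ is injective. Then $\#Z\lesssim\lambda^{-p}$.

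Let $x\in X_{ij}$ and $y\in J_j(x)$, and choose $x_0\in I_j(x)$ with $\varphi(x_0)=y$. We claim that $I_j(x)$ meets $Z$. Let $D$ be a piece containing $x_0$. If $I_j(x)$ contains no endpoint of $D$, then $I_j(x)\subset D$, and so
\[
\|\varphi'\|_D\ge|J_j(x)|/|I_j(x)|>\lambda.
\]
In that case $\varphi$ is injective on $D$, and $x_0\in Z$. This proves the claim.

Thus every such $x$ is within distance $2^{-j}$ of $Z$, and $\mu_{ij}\lesssim2^{-j}2^{(i-j)p}$. Inserting this into \eqref{eq:Fubini}, we obtain \eqref{eq:final} with $\delta=s-1-1/p>0$. As before, \eqref{eq:conv}, Proposition \ref{prop:osc} and Lemma \ref{lem:suf} give (i).
\end{proof}

\end{document}
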